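\documentclass[a4paper,12pt]{amsart}
\usepackage{mathrsfs,amsfonts,amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\U{\operatorname{U}}
\def\GL{\operatorname{GL}}
\def\Out{\operatorname{Out}}
\def\res{\operatorname{res}}
\def\Av{\operatorname{Av}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\sD}{\mathscr{D}}

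\begin{document}

\title{Functoriality and the existence problem for dimension datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an existence theorem for dimension data. Firstly, a $\lambda$-ring with a positive orthonormal basis, generated by one positive element, is the representation ring of a connected compact Lie group as soon as no basis element other than $1$ has finite order. Without this condition it still has a canonical identity component, of finite index. Secondly, we deduce that functoriality for tensor products and exterior powers implies the existence of the identity component of the group which Langlands conjecturally attaches to a cuspidal representation $\pi$ of $\GL_n$, with the Sato--Tate law on a set of primes of positive density. If $\pi$ generates no nontrivial cuspidal representation of finite order, we obtain the whole group and the full Sato--Tate law. Lastly, an example shows that the same formal properties cannot produce the group of components.
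\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H$ be a closed subgroup of a compact Lie group $G$, and let $\widehat G$ be the unitary dual of $G$. The {\it dimension datum} of $H$ is the function
\[\sD_H:\widehat G\to\bbZ,\quad r\mapsto\dim r^H.\]
Larsen and Pink \cite{LP} proved that it determines a connected semisimple subgroup up to isomorphism. An, J.-K. Yu and J. Yu \cite{AYY} showed that this fails for general connected subgroups, but that only finitely many conjugacy classes share a dimension datum. J. Yu classified the coincidences among connected subgroups \cite{Y1}, proved a compactness theorem \cite{Y2}, and restored uniqueness by twisting with characters \cite{Y3}. These results start from a function known to come from a subgroup. The application proposed by Langlands \cite{L3} raises the prior question of existence. For a unitary cuspidal representation $\pi$ of $\GL_n$ over a number field, let $m_\pi(r)$ be the order of the pole at $s=1$ of the partial $L$-function $L(s,\pi,r)$. Is $m_\pi$ the dimension datum of a subgroup of $\U(n)$? Given the Ramanujan conjecture, this is the general Sato--Tate conjecture for $\pi$. It has been known since \cite{L1} that functoriality implies the Ramanujan conjecture. To our knowledge it was not known to produce a group. Functoriality supplies sums and tensor products but no morphisms, so Tannakian duality does not apply, and the existence of a group has been a separate conjecture (\cite{L2}, \cite{Ar}).

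In this paper we show that, up to a finite part, morphisms are not needed. In Section 2 we define based $\lambda$-rings, whose axioms record what functoriality and Rankin--Selberg theory provide, and state our main result, Theorem \ref{T:main}. It is unconditional. It says that a based $\lambda$-ring generated by a positive element has only finitely many basis elements of finite order, and has a canonical ``identity component'', which is a connected compact Lie group $H$. If $1$ is the only basis element of finite order, then the ring is $R(H)$ and its basis is $\widehat H$. The proof has three parts: finite generation (Section 2), the Weyl integration formula (Section 3), and the theory of highest weights (Section 4). In Section 5 we assume functoriality for tensor products and exterior powers. We attach to every $\pi$ a connected subgroup $H_\pi^0\subset\U(n)$ which governs the Satake parameters on a set of primes of density $1/N$, for an explicit integer $N$. We show that $m_\pi=\sD_{H_\pi^0}$ when $N=1$, and that $m_\pi$ is not the dimension datum of any connected subgroup when $N>1$ (Theorem \ref{T:aut}). Thus functoriality answers Langlands' question in every case where the expected group is connected. We do not construct the group of components. Section 6 shows that this is impossible from our axioms.

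The closest earlier results are the following. McMullen \cite{Mc}, Handelman \cite{Ha} and Kazhdan--Larsen--Varshavsky \cite{KLV} proved that a connected group is determined by its representation semiring. Theorem \ref{T:main} is the corresponding existence theorem. In \cite{KLV} the uniqueness is applied over function fields, where Galois representations provide a Tannakian category. Osse \cite{Os} characterized the $\lambda$-rings underlying $R(H)$, for $H$ connected, by ring-theoretic conditions. In our setting even finite generation and normality have to be proved, and the basis has to be identified. The description of the ring in Section 3 is modelled on Segal's \cite{Seg} for actual groups, and the main outside tool is the idempotent theorem of Helson, Rudin and Cohen \cite[Ch. 3]{Ru}.

\section{Based $\lambda$-rings}

\subsection{The main theorem}

All $\lambda$-rings are commutative and special, that is, they satisfy the universal identities for $\lambda^i(fg)$ and $\lambda^i\lambda^jf$. Write $\psi^k$ for the Adams operations.

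\begin{definition}\label{D:based}
A {\it based $\lambda$-ring} is a $\lambda$-ring $R$ with a $\bbZ$-basis $\cB\ni1$ and a $\lambda$-ring involution $f\mapsto\bar f$ preserving $\cB$, such that:
\begin{enumerate}
\item[(a)] the set $R_+$ of non-negative integral combinations of $\cB$ is stable under products and under all $\lambda^i$;
\item[(b)] for each $b\in\cB$, we have $\lambda^ib=0$ for large $i$;
\item[(c)] for $b,c\in\cB$, the coefficient of $1$ in $b\bar c$ is $1$ if $b=c$, and $0$ otherwise.
\end{enumerate}
\end{definition}

Write $\langle f,g\rangle$ for the coefficient of $1$ in $f\bar g$, and extend it to a hermitian form on $R_\bbC=R\otimes\bbC$. Then $\cB$ is orthonormal. We say that $b$ {\it occurs} in $f$ if $\langle f,b\rangle\neq0$. For $V\in R_+$, let $\dim V$ be the largest $i$ with $\lambda^iV\ne0$. We say that $b\in\cB$ has {\it finite order} if $\psi^kb=\dim b$ for some $k\geq1$, and write $\cB_0$ for the set of such $b$.

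For $V\in R_+$, the basis elements occurring in monomials in the $\lambda^i(V+\bar V)$ span a based $\lambda$-subring. Indeed, if $b$ occurs in a monomial $e$, then $\lambda^ie-\lambda^ib\in R_+$, and $\lambda^ie$ is a combination of monomials. We say that $V$ {\it generates} $R$ if this subring is $R$.

\begin{theorem}\label{T:main}
Let $R$ be a based $\lambda$-ring generated by an element of $R_+$. Then $\cB_0$ is finite. Put $\varrho=\sum_{b\in\cB_0}(\dim b)\,b$. There exist a connected compact Lie group $H$ and a $\lambda$-homomorphism $\res:R\to R(H)$ with the following properties.
\begin{enumerate}
\item[(i)] There is a finite subgroup $\Omega\subset\Out(H)$ such that, for each $b\in\cB$, $\res b$ is a positive integral multiple of the sum of an $\Omega$-orbit in $\widehat H$. Every orbit arises in this way.
\item[(ii)] For all $f\in R$, we have $\dim(\res f)^H=\langle f,\varrho\rangle$.
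\end{enumerate}
The pair $(H,\res)$ is unique up to isomorphism. If $\cB_0=\{1\}$, then $\res$ is an isomorphism and maps $\cB$ onto $\widehat H$.
\end{theorem}

When $R=R(K)$ for a compact Lie group $K$, we have $H=K^0$, the element $\varrho$ is the regular representation of $K/K^0$, and (i) is Clifford's theorem. Until the end of Section 4, $R$ is as in Theorem \ref{T:main}.

\subsection{Eigenvalues}

Products of non-zero elements of $R_+$ are non-zero, since $\langle bc,bc\rangle=\langle b\bar b,c\bar c\rangle\geq1$. Hence $\dim$ is additive on $R_+$. The universal identities give $\dim VV'\leq\dim V\dim V'$ and $\dim\lambda^iV\leq\binom{\dim V}{i}$. Let $V\in R_+$ and $n=\dim V$. The element $\lambda^nV\cdot\overline{\lambda^nV}$ has dimension at most $1$ and contains $1$, so it equals $1$. Therefore $V$ defines a $\lambda$-homomorphism $R(\U(n))\to R$, $r\mapsto r(V)$. Put
\[\sD_V:\widehat{\U(n)}\to\bbZ,\quad r\mapsto\langle r(V),1\rangle.\]

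Multiplication by $V$ has a non-negative matrix in the basis $\cB$, and its transpose is the matrix of $\bar V$. Schur's test with the weights $\dim b$ shows that its norm on $\ell^2(\cB)$ is at most $n$. These operators generate a commutative $C^*$-algebra $C(Y)$ with cyclic vector $1$. Thus there is a probability measure $\mu$ of full support on the compact space $Y$ such that
\[R_\bbC\subset C(Y)\subset L^2(Y,\mu)=\ell^2(\cB),\]
and the involution is complex conjugation. Define the {\it eigenvalues} $x_1,\dots,x_n$ of $V$ at $y\in Y$ by $\sum_i(\lambda^iV)(y)t^i=\prod_a(1+x_at)$.

\begin{lemma}\label{L:unitary}
All eigenvalues have modulus $1$.
\end{lemma}

\begin{proof}
The polynomial $\sum_i\lambda^i(V^k)(y)t^i=\prod(1+x_{a_1}\cdots x_{a_k}t)$ is bounded by $2^{n^k}$ on the unit circle. By Jensen's formula, the average of $\log^+|x_{a_1}\cdots x_{a_k}|$ over all $n^k$ tuples is at most $\log 2$. The numbers $\log|x_a|$ have sum $0$. If they were not all zero, this average would tend to infinity with $k$, by the central limit theorem.
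\end{proof}

Given $V_1,\dots,V_m\in R_+$, put $G=\prod_j\U(\dim V_j)$. Let $\bbT=\bbR^d/\bbZ^d$ be its diagonal torus, with characters $x^\eta$ ($\eta\in\bbZ^d$), and let $\frS$ be its Weyl group. Write $(\cdot,\cdot)$ for the standard inner product on $\bbR^d$. We have a $\lambda$-homomorphism $R(G)=\bbZ[x^{\pm1}]^\frS\to R$, which we omit from the notation. Let $\tilde Y\subset Y\times\bbT$ be the set of pairs $(y,x)$ such that $x$ lists the eigenvalues of the $V_j$ at $y$. Then $\tilde Y/\frS=Y$. Let $\tilde\mu$ be the invariant lift of $\mu$ to $\tilde Y$.

Write $m_\eta=\sum_{\eta'\in\frS\eta}x^{\eta'}$. By Lemma \ref{L:unitary}, $|m_\eta|\leq|\frS|$ on $Y$. In $L^2(\tilde\mu)$ we have
\begin{equation}\label{E:sym}
\langle m_\eta f,g\rangle=|\frS\eta|\,\langle x^\eta f,g\rangle\qquad(f,g\in R).
\end{equation}
For $G$-dominant $\eta$, let $e_\eta\in R_+$ be the monomial in the $\lambda^iV_j$ and the inverse determinants which has highest weight $\eta$. Then $e_\eta e_{\eta'}=e_{\eta+\eta'}$, and
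\begin{equation}\label{E:tri}
m_\eta-e_\eta\in\sum_{\eta'}\bbZ e_{\eta'},
\end{equation}
where $\eta'\neq\eta$ runs over the dominant weights in the convex hull of $\frS\eta$.

\subsection{Finite generation}

\begin{proposition}\label{P:fg}
The ring $R$ is finitely generated.
\end{proposition}

\begin{proof}
Take a generator $V=\bar V$, and use the above notation with $G=\U(d)$, $d=\dim V$. Every $b\in\cB$ occurs in $e_\eta$ for some partition $\eta=(\eta^1\geq\dots\geq\eta^d\geq0)$. Fix real numbers $\zeta_1>\dots>\zeta_d>0$, linearly independent over $\bbQ$, and put $\ell(\eta)=\max_{\sigma\in\frS}(\sigma\eta,\zeta)$. Let $\eta(b)$ be the partition with least $\ell$ such that $b$ occurs in $e_{\eta(b)}$. For $f\in R$, let $\ell(f)$ be the maximum of $\ell(\eta(b))$ over the $b$ occurring in $f$. Positivity and (\ref{E:tri}) give
\[\ell(fg)\leq\ell(f)+\ell(g),\qquad \ell(m_\eta)\leq\ell(\eta)\quad(\eta\in\bbZ_{\geq0}^d).\]
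Each element of $\cB(\eta)=\{b:\eta(b)=\eta\}$ occurs in $m_\eta$. Hence $|\cB(\eta)|\leq|\frS|^2$.

Let $A$ be the subring generated by the $\lambda^iV$. Call $b$ {\it new} if it is not in the $A$-module generated by the $b'$ with $\ell(b')<\ell(b)$. It suffices to show that only finitely many $b$ are new. Suppose that $b_0,b_1,\dots$ are new, with distinct $\eta_i=\eta(b_i)$. Passing to a subsequence, we may assume that each gap $\eta_i^a-\eta_i^{a+1}$ (where $\eta_i^{d+1}=0$) is constant or strictly increasing in $i$. Put $\theta_i=\eta_i-\eta_0$. For $j<i$, the difference $\theta_i-\theta_j$ is a non-zero partition whose stabilizer $\frS'$ does not depend on $i,j$. Put $q=[\frS:\frS']$.

\smallskip
\noindent{\it Two weak limits.} Let $j<i$. As $b_i$ occurs in $e_{\theta_i-\theta_j}e_{\eta_j}$, it occurs in $e_{\theta_i-\theta_j}b'$ for some $b'\in\cB(\eta_j)$. Let $f$ be the component of this product in the span of $\cB(\eta_i)$. It is also the component of $m_{\theta_i-\theta_j}b'$, so $\|f\|\leq|\frS|$. Since $b_i$ is new, $f\neq b_i$, and thus $\|f\|>1$. Number the elements of each $\cB(\eta)$. The coordinates of $(b',f)$ then colour the pairs $j<i$ with finitely many colours. By Ramsey's theorem we may pass to a subsequence on which $b'=b'_j$ depends only on $j$, $f=f_i$ depends only on $i$, and $\|f_i\|=\kappa>1$ is constant. Then
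\[\langle m_{\theta_i-\theta_j}b'_j,f_i\rangle=\kappa^2\qquad(j<i).\]
We may also assume that $x^{-\theta_j}b'_j\to u'$ and $x^{-\theta_i}f_i\to u$ weakly in $L^2(\tilde\mu)$. Using (\ref{E:sym}), and letting first $i$ and then $j$ tend to infinity, we get $q\langle u',u\rangle=\kappa^2$. We show below that $q\|u\|^2\leq\kappa^2$. The same argument gives $q\|u'\|^2\leq1$. Hence $\kappa^2\leq\kappa$, a contradiction.

\smallskip
\noindent{\it The bound for $u$.} Fix $\sigma\in\frS-\frS'$, $g\in R$ and $\epsilon\in\bbZ_{\geq0}^d$. Put $\eta=\theta_i-\theta_j+\sigma\theta_j+\epsilon$. When $i$ is large relative to $j$, the maximum defining $\ell(\eta)$ is attained in $\frS'$. Hence
\[\ell(\eta)\leq\ell(\eta_i)+\ell(\epsilon)-\min_{\sigma'\notin\frS'}(\theta_j-\sigma'\theta_j,\zeta).\]
The minimum tends to infinity with $j$. So for large $j$ and still larger $i$ we have $\ell(gm_\eta)<\ell(\eta_i)$, and therefore $\langle f_i,gx^\eta\rangle=0$. Letting $i\to\infty$, we get $\langle ux^{\theta_j-\sigma\theta_j},gx^\epsilon\rangle=0$ for large $j$. The functions $gx^\epsilon$ span a dense subspace by the Stone--Weierstrass theorem. Thus $ux^{\theta_j-\sigma\theta_j}\to0$ weakly.

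The function $u$ is $\frS'$-invariant. Put $y_j=\sum_{\sigma\in\frS/\frS'}\sigma(x^{\theta_j}u)$. By what we have just shown, $\|y_j\|^2\to q\|u\|^2$. Also $\langle f_j,y_j\rangle=q\langle x^{-\theta_j}f_j,u\rangle\to q\|u\|^2$. The Cauchy--Schwarz inequality gives $q\|u\|^2\leq\kappa^2$.
\end{proof}

\section{The Sato--Tate measure of a based $\lambda$-ring}

From now on we take for $V_1,\dots,V_m$ basis elements which generate the ring $R$. Then $R(G)\to R$ is surjective, $\tilde Y$ is identified with a subset of $\bbT$, and $R$ is the ring of restrictions of $\bbZ[x^{\pm1}]^\frS$ to $\tilde Y$.

\subsection{Torsion cosets}

By a {\it torsion coset} $S$ we mean a translate of a subtorus $S^0\subset\bbT$ by a point of finite order. Write $\frs\subset\bbR^d$ for the Lie algebra of $S^0$, and $ds$ for the invariant probability measure on $S$. Let $\Gamma_S$ be the stabilizer of $S$ in $\frS$, and $\cO(S)$ the ring of restrictions to $S$ of complex Laurent polynomials. The group $K_S$ generated by $S$ has cyclic component group. Let $[S]$ be the set of components which generate it. A Ramanujan sum is an integer, so
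\begin{equation}\label{E:int}
\sum_{S'\in[S]}\int_{S'}x^\eta\,ds\in\bbZ\qquad(\eta\in\bbZ^d).
\end{equation}

The idempotent theorem \cite[Ch. 3]{Ru} says that a measure on $\bbT$ with integral Fourier coefficients is a finite integral combination of measures $x^\eta dk$, where $dk$ is the Haar probability measure of a closed subgroup. By (\ref{E:sym}) it applies to $|\frS|\tilde\mu$. Decomposing the subgroups into components, we get
\[\tilde\mu=\sum_{S\in\cS}F_S\,ds,\qquad 0\neq F_S\in\cO(S),\]
for a finite set $\cS$ of torsion cosets. The summands are mutually singular. Hence $F_S\geq0$, the decomposition is $\frS$-equivariant, $\tilde Y=\bigcup_{S\in\cS}S$, and $L^2(\tilde\mu)=\bigoplus_SL^2(F_S\,ds)$. A subgroup having $S$ as a component has every member of $[S]$ as a component. So the densities on all members of $[S]$ are restrictions of a single $F\in\bbQ[x^{\pm1}]$. These restrictions are Galois conjugate, and hence $[S]\subset\cS$ for $S\in\cS$.

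\begin{lemma}\label{L:weights}
For $S\in\cS$ we have $K_S\subset\tilde Y$. The restriction of any $b\in\cB$ to $K_S$ is the character of a representation of dimension $\dim b$.
\end{lemma}

\begin{proof}
Being an $\frS$-stable finite union of cosets, $\tilde Y$ is the zero set in $\bbT$ of the kernel of $R(G)\to R$. This kernel is stable under all $\psi^k$. So $\tilde Y$ is stable under $x\mapsto x^k$, and $K_S\subset\tilde Y$. Write $b|_{K_S}=\sum n_\chi\chi$, and let $g$ be a topological generator of $K_S$. The numbers $\chi(g)$ are distinct, and $\prod(1+\chi(g)t)^{n_\chi}$ is a polynomial of degree $\dim b$. Hence all $n_\chi\geq0$.
\end{proof}

The next lemma is where we use that the lattice $R$ has an orthonormal basis. Fix $S\in\cS$ and $F$ as above. Let $J_S$ be the ideal of $\bbC[x^{\pm1}]$ spanned by those $h\in\bbQ[x^{\pm1}]$ for which $|h|^2/F$ is integrable on every member of $[S]$.

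\begin{lemma}\label{L:dual}
\begin{enumerate}
\item[(i)] We have $R_\bbC=\big(\prod_{S\in\cS}\cO(S)\big)^\frS$.
\item[(ii)] If $h\in J_S$ and $h|_S$ is $\Gamma_S$-invariant, then $F_S$ divides $h$ in $\cO(S)$.
\item[(iii)] Let $S,S'\in\cS$. If $s\in S$ and $s'\in S'$ are $\frS$-conjugate, then so are the pairs $(S,s)$ and $(S',s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be one of the rational polynomials spanning $J_S$. Let $g\in L^2(\tilde\mu)$ be $h/F$ on the summands indexed by $[S]$, and $0$ on the others. By (\ref{E:int}), the numbers
\[\langle g,b\rangle=\sum_{S'\in[S]}\int_{S'}h\bar b\,ds\qquad(b\in\cB)\]
are rational with a common denominator. They are square summable, so almost all of them vanish. As $\cB$ is an orthonormal basis of $L^2(\tilde\mu)^\frS$, the $\frS$-average $\Av g$ lies in $R_\bbC$. By linearity this holds for all $h\in J_S$. Some complex Laurent polynomial equals $1$ on $S$ and $0$ on the other components of $K_S$. Multiplying by it, we get
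\[\Av(1_S\,h/F)\in R_\bbC\qquad(h\in J_S),\]
where $1_S$ is the projection to the summand $S$. This gives (ii). Since $F\in J_S$, it also gives (i). By (i), $R_\bbC$ separates the $\frS$-orbits in the disjoint union of the $S$, which gives (iii).
\end{proof}

\subsection{Root systems}

Let $\tilde S$ be the universal cover of $S$, a Euclidean affine space over $\frs$. Given $o\in\tilde S$ and $\nu\in\frs$, put $e^\nu(t)=\exp(2\pi i(\nu,t-o))$. The $e^\nu$ with $\nu$ in the orthogonal projection of $\bbZ^d$ to $\frs$ form a basis of $\cO(S)$.

\begin{proposition}\label{P:Weyl}
For each $S\in\cS$ there exist a point $o\in\tilde S$ and a reduced root system $\Phi_S$ in a subspace of $\frs$, with Weyl group $W_S$, such that $e^\alpha\in\cO(S)$ for $\alpha\in\Phi_S$ and
\[F_S=\frac{\mu_S}{|W_S|}\prod_{\alpha\in\Phi_S}(1-e^\alpha),\qquad\mu_S=\int_SF_S\,ds.\]
The affine Weyl group of $\Phi_S$ with origin $o$ acts on $S$ through elements of $\Gamma_S$.
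\end{proposition}

\begin{proof}
For $\xi\in\frs\cap\bbZ^d$, define the derivation $\partial_\xi$ by $\partial_\xi x^\eta=(\eta,\xi)x^\eta$. Let $(\nabla f,\nabla g)$ and $\Delta$ be the complex bilinear pairing of gradients and the Laplacian along $\frs$, with the same normalization. They preserve $\bbQ[x^{\pm1}]$.

\smallskip
\noindent{\it The zeros of $F_S$ are mirrors.} A non-negative smooth function on a compact manifold satisfies $|\partial_\xi F|^2\leq CF$ for some constant $C$. Hence $\partial_\xi F\in J_S$. By Lemma \ref{L:dual}(ii),
\begin{equation}\label{E:div}
F_S\mid(\nabla F_S,\nabla f)\qquad\text{for all }f\in\cO(S)^{\Gamma_S}.
\end{equation}
Let $p$ be a prime factor of $F_S$, and $D$ its zero set in the complexification of $S$. By (\ref{E:div}), all $(\nabla p,\nabla f)$ vanish on $D$. At a point where the image of $\Gamma_S$ acts freely, the differentials of invariant functions span the cotangent space. But $\nabla p\neq0$ at a general point of $D$. So $D$ is fixed pointwise by some $\sigma\in\Gamma_S$ acting non-trivially on $S$. The fixed set of $\sigma$ is a finite union of complexified torsion cosets. Hence $D$ is the complexification of a coset of codimension one in $S$, and each hyperplane of $\tilde S$ above this coset is the mirror of a reflection lifting $\sigma$. Since $F_S\geq0$, it vanishes along $D$ to an even order $2k$.

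\smallskip
\noindent{\it The order is two.} The above applies to every member of $[S]$. By (\ref{E:div}) with $f=F$, the function
\[h=\Delta F-\frac{(\nabla F,\nabla F)}{2F}\]
is regular on each of them. Their union is defined over $\bbQ$, so $h$ is represented by an element of $\bbQ[x^{\pm1}]$. By the first step, locally $F=\phi^2$ with $\phi$ real analytic. Then $h=2\phi\Delta\phi$, and $|h|^2/F$ is bounded. So $h\in J_S$, and $h/F=2\Delta\phi/\phi$ is regular on $S$ by Lemma \ref{L:dual}(ii). If $t$ is a linear coordinate normal to $D$, the coefficient of $t^{-2}$ in $\Delta\phi/\phi$ is a non-zero multiple of $k(k-1)$. Thus $k=1$.

\smallskip
\noindent{\it Conclusion.} The zero set of $F_S$ in $\tilde S$ is a locally finite family of hyperplanes. It is stable under the reflections in its members and under the lattice $\frs\cap\bbZ^d$. By the structure theory of affine reflection groups \cite[V.3 and VI.2.5]{Bo}, such a family consists of the hyperplanes $(\alpha,t-o)=j$, with $\alpha\in\Phi_S$ and $j\in\bbZ$, for some point $o$ and a unique reduced root system $\Phi_S$. Stability under the lattice gives $e^\alpha\in\cO(S)$. Now $F_S$ and $\prod(1-e^\alpha)$ have the same divisor. Their quotient is a real-valued unit of $\cO(S)$, hence a constant. Finally, the product has integral $|W_S|$.
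\end{proof}

Choose positive roots and put $\delta_S=\prod_{\alpha>0}(1-e^{-\alpha})$. For an integral weight $\nu$ of $\Phi_S$ with $e^\nu\in\cO(S)$, let $\chi_\nu\in\cO(S)$ be the Weyl character with extreme weight $\nu$. The line $\bbC\chi_\nu$ does not depend on $o$. Elements of $R_\bbC$ are invariant under the affine Weyl group, so on $S$ they are combinations of the $\chi_\nu$. We have
\[\langle f,g\rangle=\sum_{S\in\cS}\mu_S\langle f,g\rangle_S,\qquad\langle f,g\rangle_S=\frac1{|W_S|}\int_Sf\bar g\,|\delta_S|^2ds,\qquad\sum_{S\in\cS}\mu_S=1.\]
The $\chi_\nu$ with $\nu$ dominant are orthonormal for $\langle\cdot,\cdot\rangle_S$. For such $\nu$ and $f\in R_\bbC$, Weyl's formula gives
\begin{equation}\label{E:coef}
\langle f,\chi_\nu\rangle_S=\int_Sf\,e^{-\nu}\delta_S\,ds.
\end{equation}

\section{Construction of the identity component}

By Lemmas \ref{L:weights} and \ref{L:dual}(iii), the members of $\cS$ containing $1$ form one $\frS$-orbit of subtori. Fix one of them, $T$, with Lie algebra $\frt$. For each $S\in\cS$, the torus $S^0$ lies in a conjugate of $T$. We shall see that $\Phi_T$ is the root system of $H$. The main difficulty is to show that basis elements restrict to true, rather than virtual, characters of $H$.

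For $\xi\in\frs\cap\bbZ^d$, write $z\mapsto z^\xi$ for the corresponding cocharacter. We grade $\cO(S)$ by giving $e^\nu$ the {\it $\xi$-degree} $(\nu,\xi)$.

\subsection{Cartan components}

For $\xi\in\bbZ^d$, let $a_S(\xi)$ be the number of $\Phi_S$-dominant points in $\frS\xi\cap\frs$. It is the number of $W_S$-orbits in this set.

\begin{proposition}\label{P:Cartan}
Let $\xi\in\bbZ^d$ be $\frS$-conjugate to a point of $\frt$. Then
\begin{equation}\label{E:count}
\sum_{S\in\cS}\mu_Sa_S(\xi)=1.
\end{equation}
Moreover, there is $c_\xi\in\cB$ such that, for every $S\in\cS$,
\begin{equation}\label{E:Cartan}
c_\xi|_S=\sum_{\xi'}x^{\xi'}(o)\,\chi_{\xi'},
\end{equation}
where $\xi'$ runs over the $\Phi_S$-dominant points of $\frS\xi\cap\frs$.
\end{proposition}

\begin{proof}
We may assume that $\xi$ is $G$-dominant. By Lemma \ref{L:weights}, for $b\in\cB$ the function $b(z^\xi)$ is a non-zero Laurent polynomial with non-negative coefficients. Let $h(b)$ be its top degree. Everything occurring in $bb'$ has $h\leq h(b)+h(b')$. By (\ref{E:tri}), everything occurring in $m_\eta$ has $h\leq\max_\sigma(\sigma\eta,\xi)$.

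For $l\geq1$, the polynomial $e_{l\xi}(z^\xi)$ is monic of degree $l|\xi|^2$. So exactly one basis element $c_l$ with $h(c_l)=l|\xi|^2$ occurs in $e_{l\xi}$, and it occurs once. Everything occurring in $m_{l\xi}-c_l$ has smaller $h$. From $e_{k\xi}e_{l\xi}=e_{(k+l)\xi}$ we get
\[\langle m_{k\xi}c_l,c_{k+l}\rangle=1.\]
If $\epsilon\in\bbZ^d$ and $(\epsilon,\xi)<0$, then comparing $h$ gives
\[\langle m_{k\xi+\epsilon}c_l,c_{k+l}\rangle=0\qquad\text{for large }k.\]
Let $u\in L^2(\tilde\mu)$ be the weak limit of a subsequence of $x^{-l\xi}c_l$. Use (\ref{E:sym}), and let first $k+l$ and then $l$ tend to infinity along the subsequence. We obtain
\begin{equation}\label{E:u}
|\frS\xi|\,\|u\|^2=1,\qquad\int x^\epsilon|u|^2d\tilde\mu=0\quad\text{if }(\epsilon,\xi)<0.
\end{equation}
By conjugation the integral also vanishes if $(\epsilon,\xi)>0$. So the measure $|u|^2\tilde\mu$ is invariant under translation by the circle $z^\xi$. As $\cS$ is finite, $u$ vanishes on each summand $S$ with $\xi\notin\frs$.

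Now suppose that $\xi\in\frs$. Then $|u\delta_S|^2$ is invariant under the circle. We claim that $u\delta_S\in\cO(S)$. By (\ref{E:int}) and weak convergence, the numbers $\sum_{S'\in[S]}\int_{S'}uFx^\eta ds$ are rational with a common denominator. Up to a constant factor, they are the Fourier coefficients of a square integrable function on $K_S$. This function is therefore a trigonometric polynomial, and $uF_S\in\cO(S)$. The quotient $uF_S/\bar\delta_S$ is a constant multiple of $u\delta_S$, so it is square integrable. Hence $uF_S$ vanishes on the zero set of $\bar\delta_S$. As these zeros are simple, the claim follows.

Since $\cO(S)$ is a graded domain and $|u\delta_S|^2$ has $\xi$-degree $0$, the element $u\delta_S$ is homogeneous. Choose the positive roots so that $\xi$ is dominant, and put
\[\delta_{S,\xi}=\prod_{\alpha>0,\ (\alpha,\xi)=0}(1-e^{-\alpha}).\]
By Lemma \ref{L:weights}, all terms of $b|_S$ have $\xi$-degree at most $h(b)$. So $c_l|_S$ has the same top part as $m_{l\xi}|_S$, namely $x^{l\xi}$. Thus
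\begin{equation}\label{E:top}
x^{-l\xi}c_l\,\delta_S=\delta_{S,\xi}+(\text{terms of negative $\xi$-degree}).
\end{equation}
Passing to the limit and using homogeneity, we get $u\delta_S=\delta_{S,\xi}$. Hence $\langle u,u\rangle_S=1/|W_S\xi|$. By (\ref{E:u}) and equivariance,
\[1=\sum_{\xi'\in\frS\xi}\ \sum_{S:\,\xi'\in\frs}\frac{\mu_S}{|W_S\xi'|}=\sum_S\mu_Sa_S(\xi).\]

Put $c_\xi=c_1$. By (\ref{E:coef}), (\ref{E:top}) and equivariance, $c_\xi|_S$ has inner product $1$ with each of the $a_S(\xi)$ orthonormal summands in (\ref{E:Cartan}). Since $\|c_\xi\|^2=1$, formula (\ref{E:count}) says that Bessel's inequality is an equality on every $S$. This proves (\ref{E:Cartan}).
\end{proof}

\subsection{Comparison of root systems}

\begin{lemma}\label{L:walls}
Let $S\in\cS$ with $S^0\subset T$. For all $\xi\in\frs$,
\[\sum_{\alpha\in\Phi_S}|(\alpha,\xi)|=\sum_{\alpha\in\Phi_T}|(\alpha,\xi)|.\]
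\end{lemma}

\begin{proof}
We may assume that $\xi\in\bbZ^d$, and that $1\notin S$, since otherwise $S=T$. Let $C$ be the finite group generated by a torsion point $s\in S$. For each $g\in C$ choose $S_g\in\cS$ containing $gS^0$, with $S_1=T$ and $S_s=S$. Put
\[P(g,z)=\prod_{\alpha\in\Phi_{S_g},\ (\alpha,\xi)>0}\big(1-e^{-\alpha}(g)z^{-(\alpha,\xi)}\big).\]
For $\xi'\in\frS\xi-\{\xi\}$ we have $(\xi',\xi)\leq|\xi|^2-1$. So (\ref{E:Cartan}) and Weyl's formula show that, when $\xi$ is dominant for $\Phi_{S_g}$, all terms of $x^{-l\xi}c_{l\xi}\delta_{S_g}-\delta_{S_g,\xi}$ have $\xi$-degree at most $-l$. Divide by $\delta_{S_g,\xi}$, which is homogeneous of degree $0$, and restrict to $gz^\xi$. We get
\[(x^{-l\xi}c_{l\xi})(gz^\xi)\,P(g,z)\equiv1\pmod{z^{-l}}\]
in $\bbC[[z^{-1}]]$. The coefficients of the first factor are virtual characters of $C$, and its constant term is $1$. As $l$ is arbitrary, the coefficients of $P$ are virtual characters of $C$ as well. The last non-zero coefficient of $P$ takes only values of modulus $0$ or $1$, and its squared norm is a positive integer. So it vanishes nowhere. Hence $P(1,z)$ and $P(s,z)$ have the same degree in $z^{-1}$, which is the assertion.
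\end{proof}

From now on, fix a positive multiple $\xi\in\bbZ^d$ of the sum of the positive roots of $\Phi_T$. (If $\Phi_T$ is empty, then $\xi=0$.)

\begin{lemma}\label{L:rho}
For every $S\in\cS$, the set $\frS\xi\cap\frs$ contains exactly one dominant point $\xi_S$, and $\xi_S$ is regular for $\Phi_S$.
\end{lemma}

\begin{proof}
Lemma \ref{L:dual}(iii), applied to points near $1$, gives $\frS\xi\cap\frt=\Gamma_T\xi$. This equals $W_T\xi$, since $\Gamma_T$ preserves $\Phi_T$. So the lemma holds for $T$.

In general we may assume that $S^0\subset T$. Compare the sets where the two sides in Lemma \ref{L:walls} are not differentiable. The walls of $\Phi_S$ are then exactly the intersections with $\frs$ of those walls of $\Phi_T$ which do not contain $\frs$. So all points of $\frS\xi\cap\frs$ are regular, and each closed chamber of $\Phi_S$ lies in a closed chamber of $\Phi_T$. Hence $a_S(\xi)\leq a_T(\xi)=1$. Now (\ref{E:count}) forces $a_S(\xi)=1$ for all $S$.
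\end{proof}

\begin{proposition}\label{P:pure}
For $b\in\cB$, the restriction $b|_T$ is a combination of characters $\chi_\nu$, $\nu$ dominant, for which $(\nu,\xi)$ takes a single value.
\end{proposition}

\begin{proof}
For $f\in R_\bbC$ and $j\in\bbZ$, define $f_j$ by keeping, in the expansion of each $f|_S$, the terms $\chi_\nu$ with $\nu$ dominant and $(\nu,\xi_S)=j$. This does not depend on the choice of origins and positive roots, so it is $\frS$-equivariant. By Lemma \ref{L:dual}(i), $f_j\in R_\bbC$. The sum $f=\sum f_j$ is finite and orthogonal. We show that if $f\in R$, then all $f_j\in R$. A basis element then has only one non-zero part, which proves the proposition.

By induction on the number of non-zero parts, it suffices to treat the largest $j$ with $f_j\neq0$. Lift $f$ to $\bbZ[x^{\pm1}]^\frS$. For $\xi'\in\frS\xi$, let $y_{\xi'}$ be the sum of the terms of the lift which have $\xi'$-degree $j$. Write $f_j|_S=\sum n_\nu\chi_\nu$. Since $\xi_S$ is regular and $j$ is maximal, $y_{\xi_S}|_S=\sum n_\nu e^\nu$. Put
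\[g_l=\sum_{\xi'\in\frS\xi}x^{l\xi'}\,\overline{y_{\xi'}}\in\bbZ[x^{\pm1}]^\frS.\]
Let $b'\in\cB$, and let $l$ be large. By (\ref{E:Cartan}), Lemma \ref{L:rho} and (\ref{E:coef}),
\[\langle b'g_l,c_{l\xi}\rangle_S=\int_Sb'g_l\,x^{-l\xi_S}\delta_S\,ds=\int_Sb'\,\overline{y_{\xi_S}}\,\delta_S\,ds=\langle b',f_j\rangle_S.\]
The middle equality holds because the terms with $\xi'\neq\xi_S$ have negative $\xi_S$-degree. Summing over $S$, we get $\langle b',f_j\rangle=\langle b'g_l,c_{l\xi}\rangle\in\bbZ$. Hence $f_j\in R$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
\noindent{\it The group.} By (\ref{E:Cartan}), $c_\xi|_T=x^\xi e^{-\xi}\chi_\xi$. As $\xi$ is regular, this contains the term $x^\xi e^{-\alpha}$ for each simple root $\alpha$. It is a true character of $T$ by Lemma \ref{L:weights}, so $e^\alpha$ takes the value $1$ at the identity. Hence we may take $o=0$ on $T$. The translation by a coroot lifts an element of $\Gamma_T$, and $\Gamma_T$ fixes the identity. So the coroots are cocharacters of $T$, and $(T,\Phi_T)$ is a root datum.

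Let $H$ be the connected compact Lie group with this root datum. Restriction to $T$ gives a $\lambda$-homomorphism $\res:R\to R(T)^{W_T}=R(H)$. Let $\Omega\subset\Out(H)$ be the image of $\Gamma_T$. By Proposition \ref{P:pure}, each non-zero coefficient of a $\chi_\nu$ in $\res b$ equals the multiplicity of the weight $\nu$ in $b|_T$. By Lemma \ref{L:weights} it is positive. Thus $\res b$ is an $\Omega$-invariant true character of dimension $\dim b$.

\smallskip
\noindent{\it Properties (i) and (ii).} Write $1/N$ for the sum of $\mu_S$ over the conjugates $S$ of $T$. Let $O\subset\widehat H$ be an $\Omega$-orbit. By Lemma \ref{L:dual}(i) there is $E_O\in R_\bbC$ which equals $\sum_{\tau\in O}\tau$ on $T$ and vanishes on the members of $\cS$ not conjugate to $T$. Let $n_{b,O}\geq0$ be the multiplicity of any $\tau\in O$ in $\res b$. Then
\begin{equation}\label{E:EO}
E_O=\frac{|O|}{N}\sum_{b\in\cB}n_{b,O}\,b.
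\end{equation}
The $E_O$ are non-zero, mutually orthogonal, and have non-negative coefficients. So no $b$ occurs in two of them. This proves (i).

Let $E$ be the element $E_O$ for the orbit of the trivial representation. By (i), $b$ occurs in $E$ if and only if $b|_T=\dim b$. This is equivalent to $b\in\cB_0$, since some power map sends $\tilde Y$ into $\frS T$, and every power map sends $T$ onto $T$. So $\cB_0$ is finite and $E=\varrho/N$. This proves (ii). Evaluating at the identity gives
\begin{equation}\label{E:N}
N=\sum_{b\in\cB_0}(\dim b)^2.
\end{equation}
If $\cB_0=\{1\}$, then $\res$ is an isometry by (ii). Hence it maps $\cB$ injectively into $\widehat H$, and onto $\widehat H$ by (i).

\smallskip
\noindent{\it Uniqueness.} Let $(H',\res')$ satisfy (i) and (ii), with the group $\Omega'$. The representations $\res'V_j$ define a homomorphism $H'\to G$ which induces $\res'$. It is injective by (i). Applying (ii) to $f\bar f$ shows that $\res$ and $\res'$ have the same kernel. So, after conjugation, $T$ is a maximal torus of $H'$. By (i), the image of $R_\bbC$ in $\cO(T)$ is the ring of invariants of the extension of $\Omega'$ by the Weyl group of $H'$. By Lemma \ref{L:dual}(i), this extension is the image of $\Gamma_T$. So the Weyl densities of $H$ and $H'$ on $T$ are both $\Gamma_T$-invariant, and by (ii) they are equal. Hence $H$ and $H'$ have the same root datum, and $(H,\res)\cong(H',\res')$.
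\end{proof}

\begin{corollary}\label{C:datum}
Let $V$ generate $R$, and put $n=\dim V$. Then $\res V$ embeds $H$ in $\U(n)$. The function $\sD_V$ is the dimension datum of a connected closed subgroup of $\U(n)$ if and only if $\cB_0=\{1\}$, and in that case $\sD_V=\sD_H$.
\end{corollary}

\begin{proof}
By Theorem \ref{T:main}(i), every irreducible representation of $H$ occurs in a tensor power of $\res(V+\bar V)$. So $\res V$ is faithful. If $\cB_0=\{1\}$, then $\sD_V=\sD_H$ by Theorem \ref{T:main}(ii).

Conversely, suppose that $\sD_V=\sD_{H'}$ with $H'$ connected. Then the eigenvalues of $V$ have the same distribution as those of a Haar random element of $H'$. So they generate a torsion-free group at almost every point of $Y$. The eigenvalues of any $b\in\cB_0$ lie in this group and are roots of unity. Hence $b$ is constant, and $b=1$.
\end{proof}

\section{The dimension datum of an automorphic representation}

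Fix a number field. By a {\it cuspidal representation} we mean a unitary cuspidal automorphic representation of some $\GL_n$ over this field. Write $c_v(\pi)$ for the Satake parameter of $\pi$ at an unramified finite place $v$, and $q_v$ for the order of the residue field. We use the following theorems of Jacquet--Shalika \cite{JS} and Shahidi \cite{Sh}. The eigenvalues of $c_v(\pi)$ have modulus less than $q_v^{1/2}$. A partial $L$-function $L(s,\pi\times\tilde\pi')$ is meromorphic and has no zero on $\operatorname{Re}s\geq1$. At $s=1$ it has a simple pole if $\pi\cong\pi'$, and is regular otherwise.

We assume functoriality in the following form.
\begin{enumerate}
\item[(F)] Let $\pi,\pi'$ be cuspidal and $i\geq1$. There is an isobaric sum of cuspidal representations which is unramified with parameter $c_v(\pi)\otimes c_v(\pi')$ at every finite place where $\pi$ and $\pi'$ are unramified. There is also one which is unramified with parameter $\wedge^ic_v(\pi)$ at every finite place where $\pi$ is unramified.
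\end{enumerate}

Let $\pi$ be an isobaric sum of cuspidal representations, of total degree $n$. Let $P$ be the set of finite places where it is unramified; all $L$-functions below are products over $P$. Let $\cB_\pi$ be the set of cuspidal summands of tensor products of exterior powers of $\pi\boxplus\tilde\pi$. Say that $b\in\cB_\pi$ has {\it finite order} if there is $k\geq1$ with $c_v(b)^k=1$ for all $v\in P$. Density and equidistribution refer to Dirichlet density.

\begin{theorem}\label{T:aut}
Assume {\rm(F)}. Then $\cB_\pi$ has only finitely many elements of finite order. Let $N$ be the sum of the squares of their degrees, and let $\Sigma\subset P$ be the set of places where all of them have trivial parameter. There is a connected closed subgroup $H_\pi^0\subset\U(n)$, canonical up to conjugacy, with the following properties.
\begin{enumerate}
\item[(i)] The set $\Sigma$ has density $1/N$. For every $v\in\Sigma$ the class $c_v(\pi)$ meets $H_\pi^0$, and these classes are equidistributed for the image of the Haar measure of $H_\pi^0$.
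\item[(ii)] The function $m_\pi(r)=-\operatorname{ord}_{s=1}L(s,\pi,r)$ is the dimension datum of a connected closed subgroup of $\U(n)$ if and only if $N=1$. In that case $m_\pi=\sD_{H_\pi^0}$.
\item[(iii)] If $N=1$, there are a bijection $\tau\mapsto\pi_\tau$ from $\widehat{H_\pi^0}$ to $\cB_\pi$ and equidistributed conjugacy classes $\phi_v$ $(v\in P)$ in $H_\pi^0$ such that $c_v(\pi_\tau)=\tau(\phi_v)$ for all $\tau$ and $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the free abelian group on the cuspidal representations which are unramified on $P$. Map it to the $\lambda$-ring $\prod_{v\in P}\bbZ[\bbC^\times]$ by taking eigenvalues of Satake parameters. The poles of Rankin--Selberg $L$-functions show that this map is injective. By (F), its image is a $\lambda$-subring satisfying (a) and (b) of Definition \ref{D:based}, with the contragredient as involution. The coefficient of the trivial representation of $\GL_1$ in $f$ is $-\operatorname{ord}_{s=1}L(s,f)$, which gives (c). Let $R$ be the based $\lambda$-subring generated by $\pi$. Its basis is $\cB_\pi$, the two notions of finite order agree, and $\sD_\pi=m_\pi$. Apply Theorem \ref{T:main}, and let $H_\pi^0$ be the image of $H$ under $\res\pi$. Corollary \ref{C:datum} gives (ii).

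As in \cite{L1}, the bound $q_v^{1/2}$, applied to all powers of $b$ and $\bar b$, shows that the eigenvalues of $c_v(b)$ have modulus $1$. So $c_v=(c_v(V_1),\dots,c_v(V_m))$ is a point of $\bbT/\frS$. The kernel of $R(G)\to R$ vanishes there, so $c_v\in Y$. For $f\in R$ and $s\to1^+$,
\[\sum_{v\in P}f(c_v)q_v^{-s}=\log L(s,f)+O(1)=\langle f,1\rangle\log\frac1{s-1}+O(1).\]
Since $R_\bbC$ is dense in $C(Y)$, the $c_v$ are equidistributed for $\mu$. The continuous function $E=\varrho/N$ is the indicator function of the image of $T$ in $Y$. By (\ref{E:N}), we have $E(c_v)=1$ exactly when $v\in\Sigma$. By Theorem \ref{T:main}(ii), $NE\mu$ is the image of the Haar measure of $H$. This proves (i).

If $N=1$, then $R=R(H)$, and $Y$ is the space of conjugacy classes of $H$. Taking $\phi_v=c_v$ proves (iii).
\end{proof}

The proof also gives the distribution at the places outside $\Sigma$: it is the finite sum of Weyl measures described in Proposition \ref{P:Weyl}. If $\cB_\pi$ contains no character $|\cdot|^{it}$ with $t\neq0$, then the $L$-functions of its non-trivial elements are holomorphic and non-zero on $\operatorname{Re}s\geq1$. In that case the theorem holds for natural density, by the usual Tauberian argument \cite[Appendix to Ch. I]{Ser}. Note also that, by \cite{AYY}, $m_\pi$ alone need not determine the isomorphism class of a connected subgroup. The ring $R$ removes this ambiguity.

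\section{The group of components}

The following example shows that a based $\lambda$-ring need not come from a group when $\cB_0\neq\{1\}$, even at the level of dimension data. It imitates an extraspecial $2$-group, with the quadratic form replaced by a cubic bent function in the sense of Rothaus \cite{Ro}.

\begin{proposition}\label{P:example}
There are a based $\lambda$-ring $R$ of rank $65$ and an element $V\in R_+$ such that $\sD_V$ is not the dimension datum of any closed subgroup of $\U(\dim V)$.
\end{proposition}

\begin{proof}
On $A=\mathbb F_2^6$ put $Q(a)=a_1a_4+a_2a_5+a_3a_6+a_1a_2a_3$. Summing first over $a_4,a_5,a_6$, one sees that every Fourier coefficient of $(-1)^Q$ is $\pm\frac18$. Let $Y$ be the set $A$ with the point $0$ doubled into $0_+$ and $0_-$. We define $65$ elements of the $\lambda$-ring $\prod_{y\in Y}\bbZ[\bbC^\times]$ by their eigenvalues. Each character $\varepsilon$ of $A$ has the single eigenvalue $\varepsilon(y)$. The element $\omega$ has the eigenvalue $\pm1$ eight times at $0_\pm$. At $a\neq0$ it has the two square roots of $(-1)^{Q(a)}$, four times each.

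Then $\varepsilon\omega=\omega$ and $\omega^2=\sum\varepsilon$. Odd exterior powers of $\omega$ are multiples of $\omega$, while $\lambda^4\omega=6+\sum\varepsilon$ and $\lambda^8\omega=1$. The element $\lambda^2\omega=\lambda^6\omega$ has eigenvalues $\pm1$ and trace $32\cdot1_{\{0\}}-4(-1)^Q$. The Fourier coefficients of this function are $0$ and $1$, so $\lambda^2\omega$ is a sum of characters. Hence the $65$ elements span a based $\lambda$-ring with trivial involution. Its measure $\mu$ has mass $\frac1{128}$ at each of $0_\pm$, and $\frac1{64}$ at each other point.

Let $\varepsilon_1,\dots,\varepsilon_6$ be a basis of the dual of $A$, and put $V=\omega+\sum_j100^j\varepsilon_j$. The trace of $V$ separates the points of $Y$. Suppose that $\sD_V=\sD_K$. Then taking eigenvalues gives a measure-preserving map $K\to Y$. In particular $|K|=128$, and we get a two-to-one map $a:K\to A$.

We show by descending induction that each $\varepsilon_j\circ a$ is a homomorphism. Suppose this is known for all $i>j$. By the orthogonality relations, $\varepsilon_i\circ a$ then occurs $100^i$ times in the given representation of $K$. Removing these summands leaves a unitary representation $r$ with character $\omega+\sum_{i\leq j}100^i\varepsilon_i$. Put $t=8+\sum_{i<j}100^i$. The Hilbert--Schmidt distance from $r(g)$ to the scalar $\varepsilon_j(a(g))$ is at most $2\sqrt t$. If $\varepsilon_j\circ a$ were not multiplicative, the triangle inequality would give $2\sqrt{\dim r}\leq6\sqrt t$. This is false, since $9t<100^j$.

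So $K$ is a central extension of $A$ by a group of order two. Its squaring map is a quadratic form on $A$. The eigenvalues show that this map is $Q$, which has degree three. This is a contradiction.
\end{proof}

This example is not expected to be automorphic. It shows that constructing the group of components requires input beyond Definition \ref{D:based}. The natural candidate is the converse of the strong Artin conjecture, which predicts that cuspidal representations of finite order come from finite Galois groups.

\begin{question}
Assume functoriality, including base change for all finite extensions. Assume also that every cuspidal representation of finite order is attached to an Artin representation. Is $m_\pi$ then the dimension datum of a subgroup of $\U(n)$ with identity component $H_\pi^0$ and $N$ components?
\end{question}

\end{document}
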